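\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sVec}{\mathrm{sVec}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ptr}{ptr}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1.}\ }

\title{Rigidity of Three-Dimensional Homotopy Quantum Field Theories}
\author{Claude}
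\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R56, 57K16, 18M20}

\begin{document}

\begin{abstract}
We consider $3$-dimensional homotopy quantum field theories over $\CC$ that
assign a line to the sphere, and assume nothing else beyond the gluing axioms.
We prove that, for any target space, the invariants of such a theory are
virtually homological: after pulling back along a fibration whose fiber is a
finite $1$-type, they depend on the map only through the value of a cohomology
class of degree $3$. For an aspherical target, we also show that the invariants
are always given by a surgery formula in a ribbon crossed category.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A \textit{homotopy quantum field theory} (HQFT), in the sense of
Turaev~\cite{Tur,TurBook}, is a TQFT for manifolds equipped with a map to a
fixed space $X$, the \textit{target.} In dimension $3$, it assigns a number
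$\tau(M,g)$ to every closed oriented $3$-manifold $M$ and every homotopy class
$g\colon M\to X$. For $X=K(\pi,1)$, Turaev obtained HQFTs from modular crossed
$\pi$-categories, and in particular from modular crossed Hopf $\pi$-coalgebras.
Zunino~\cite{Zun} constructed such coalgebras as quantum doubles, and found that
his double is semisimple only when all but finitely many of its components
vanish. State sum constructions are given in~\cite{TV} and, for homotopy
$2$-types, in~\cite{SV}.

These constructions go from algebra to topology. They leave open how much an HQFT
can know about the map $g$. One could hope that, for a group like
$SL_2(\CC)$ or for a target with rich higher homotopy, some other construction
would escape the finiteness met by Zunino.

In this paper we show that it cannot. Call an HQFT \textit{simple} if it assigns
a one-dimensional space to the sphere with the constant map, as all the theories
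just mentioned do. Write $\tau(M)$ for the invariant of $M$ with the constant
map. Our main result (Theorem~\ref{thm:main}) is that, for every connected
target $X$ and every simple HQFT $\tau$ over $\CC$, there are
\begin{itemize}
\item a fibration $r\colon X'\to X$ whose fiber is a finite disjoint union of
      spaces $K(A,1)$, with $A$ a finite abelian group, and
\item a class $\xi\in H^3(X';\CC^\times)$,
\end{itemize}
such that
\begin{equation}\label{e:main}
 \tau(M,r\circ g)=\bigl\langle\xi,g_*[M]\bigr\rangle\,\tau(M)
\end{equation}
for all closed oriented $3$-manifolds $M$ and all maps $g\colon M\to X'$. No
finiteness is assumed of $X$. Often one can take $X'=X$. For instance, a simple
HQFT depends on a flat $SL_n(\CC)$-bundle only through a characteristic class
(Example~\ref{ex:SL}). A version of~\eqref{e:main} with finitely many terms holds
whenever the algebra of the sphere is semisimple (Corollary~\ref{cor:ss}).

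The main step is a converse of Turaev's construction
(Theorem~\ref{thm:surgery}). For any group $\pi$, the invariants of a simple
HQFT with target $K(\pi,1)$ are given by the surgery formula in a semisimple
ribbon crossed $\pi$-category, which is modular up to at most one transparent
object of dimension $-1$. The difficulty is that the axioms provide vector
spaces for closed surfaces, but no category for a circle. We build the category
out of the invariants of link exteriors. Its semisimplicity comes from the fact
that the state spaces grow at most exponentially with the genus. We then pass
from aspherical to arbitrary targets by means of the Kan--Thurston theorem and
hyperbolic Dehn filling.

The closest earlier results assume that the theory extends to circles. Such
extended TQFTs correspond to modular categories by Bartlett, Douglas,
Schommer-Pries, and Vicary~\cite{BDSV}; see also Lim~\cite{Lim}. For a finite
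group, Schweigert and Woike~\cite{SW} extracted a modular crossed category from
an extended HQFT. The finiteness in~\eqref{e:main} is what the theory of graded
extensions of Etingof, Nikshych, and Ostrik~\cite{ENO} suggests for theories that
come from categories. Three of our tools are adapted from other authors: the
universal construction of Blanchet, Habegger, Masbaum, and Vogel~\cite{BHMV}, the
modularization of Brugui\`eres and M\"uger~\cite{Bru,Mug}, and the comparison of
factorial with exponential growth of Etingof and Penneys~\cite{EP}.

Our results concern the invariants of closed manifolds. We do not prove an
isomorphism of functors or the uniqueness of the category, and we say nothing
about theories whose sphere algebra is not semisimple.

\section{Homotopy quantum field theories}\label{sec:HQFT}

We recall the axioms and record what simplicity says about connected sums.
Manifolds are smooth, compact, and oriented, vector spaces are complex, and
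spaces have the homotopy type of CW complexes.

\paragraph{\scshape Basic definitions}
Let $X$ be a connected pointed space. Consider the category whose objects are
closed surfaces with a map to $X$, and whose morphisms are $3$-dimensional
cobordisms with a map to $X$, up to diffeomorphism and homotopy relative to the
boundary. An \textit{HQFT with target $X$} is a symmetric monoidal functor $\tau$
from this category to vector spaces. (In~\cite{TurBook} the surfaces carry base
points; this gives an equivalent category.) As usual, $\tau(\Sigma)$ is
finite-dimensional, $\tau(-\Sigma)$ is its dual, and
\begin{equation}\label{e:dim}
 \tau(S^1\times\Sigma)=\dim\tau(\Sigma),
\end{equation}
where the map on $S^1\times\Sigma$ is pulled back from $\Sigma$. The space
$\tau(S^2)$ of the sphere with the constant map is a commutative Frobenius
algebra, whose unit is the vector of the ball. We say that $\tau$ is
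\textit{simple} if $\dim\tau(S^2)=1$.

\paragraph{\scshape Aspherical targets}
If $X=K(\pi,1)$, we may replace maps by principal $\pi$-bundles, and homotopies
by bundle isomorphisms. A manifold with a principal $\pi$-bundle is called a
\textit{$\pi$-manifold.}

Let $\tau$ be simple with target $K(\pi,1)$, and put $\eta=\tau(S^3)$. The vector
of the ball spans $\tau(S^2)$, and its pairing with itself is $\eta$. Hence
$\eta\neq0$ and
\begin{equation}\label{e:sum}
 \tau(M\# N)=\eta^{-1}\tau(M)\,\tau(N).
\end{equation}
The same formula holds if $M$ and $N$ have boundary components into which vectors
are plugged. Every automorphism of the trivial bundle on $S^2$ extends over the
ball, so it acts trivially on $\tau(S^2)$. Taking the trace, we get
\begin{equation}\label{e:S1S2}
 \tau(S^1\times S^2)=1\qquad\text{for every bundle on }S^1\times S^2.
\end{equation}

\section{Ribbon $\pi$-categories}\label{sec:ribbon}

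We fix notation for Turaev's crossed categories and prove two lemmas about them.
One separates the components of a link, and the other is a criterion for
semisimplicity.

\paragraph{\scshape Basic definitions}
By a \textit{ribbon $\pi$-category} we mean a ribbon crossed $\pi$-category over
$\CC$ as in~\cite[\S2]{Tur}. It is a linear monoidal category with duals
$\cC=\coprod_{\alpha\in\pi}\cC_\alpha$, graded by $\pi$. It carries an action of
$\pi$ by monoidal automorphisms
$\varphi_\alpha\colon\cC_\beta\to\cC_{\alpha\beta\alpha^{-1}}$, and natural
$\varphi$-invariant isomorphisms
\[
 c_{U,V}\colon U\otimes V\to\varphi_\alpha(V)\otimes U,\qquad
 \theta_U\colon U\to\varphi_\alpha(U)\qquad(U\in\cC_\alpha)
\]
satisfying the crossed versions of the hexagon and twist axioms. Objects of
$\cC_1$ are called \textit{neutral;} they form an ordinary ribbon category. For
neutral $V$ and $U\in\cC_\alpha$ we put
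\[
 m_{V,U}=c_{U,V}\,c_{V,U}\colon V\otimes U\to\varphi_\alpha(V)\otimes U.
\]
A neutral object $V$ is \textit{transparent} if $m_{V,U}=\id$ for all neutral $U$.

Suppose that $\End(\one)=\CC$. Then the left and right traces agree, and the
trace is cyclic, multiplicative, and $\varphi$-invariant~\cite[\S5]{Tur}. We write
$\ptr_U$ for the partial trace over a right tensor factor $U$. A morphism
$f\colon U\to V$ is \textit{negligible} if $\tr(gf)=0$ for all $g\colon V\to U$.
The \textit{completion} of $\cC$ is obtained by adding finite direct sums in each
degree and splitting idempotents. The quotient by negligible morphisms and the
completion are again ribbon $\pi$-categories. We call $\cC$ \textit{semisimple} if
$\End(\one)=\CC$ and each $\cC_\alpha$ is a semisimple abelian category with
finite-dimensional morphism spaces.

\paragraph{\scshape Invariants of links}
Let $L\subset S^3$ be a framed oriented link with a homomorphism
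$\pi_1(S^3\setminus L)\to\pi$. A coloring assigns an object of $\cC_\alpha$ to
each arc of a diagram whose Wirtinger meridian maps to $\alpha$. Passing under
such an arc changes a color by $\varphi_\alpha^{\pm1}$. A colored link has an
isotopy invariant $F(L)\in\End(\one)$, which extends to tangles and to graphs
with coupons~\cite[\S\S3--4]{Tur}.

If the longitude of a component maps to $1$, its color may be chosen freely on
one arc. Then $F$ is additive in this color, and a tensor product of colors
amounts to doubling the component. Suppose that all $n$ longitudes map to $1$,
and that $\cC$ is semisimple with every set $\Irr\cC_\alpha$ of classes of simple
objects finite. If $\alpha_1,\dots,\alpha_n$ are the meridians of the chosen
arcs, we put
\[
 F(L;\omega)=\sum_{V_i\in\Irr\cC_{\alpha_i}}
 \dim V_1\cdots\dim V_n\;F(L;V_1,\dots,V_n).
\]

\begin{lemma}\label{l:split}
Let $p\colon\Gamma\to\pi$ be a group homomorphism and $L\cup L'$ a framed
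oriented link. Let $\rho\colon\pi_1(S^3\setminus L)\to\Gamma$ be a homomorphism
that kills every component of $L'$. Color $L\cup L'$ over $\cC$, using the
homomorphism to $\pi$ induced by $p\rho$. Suppose that the colors of $L'$ lie in
a $\varphi$-stable class of neutral objects $V$ equipped with isomorphisms
$\iota_u\colon V\to\varphi_{p(u)}(V)$, for $u\in\Gamma$, such that
\begin{itemize}
\item $\iota_{uv}=\iota_u\iota_v$, and
\item $m_{V,U}=\iota_u\otimes\id_U$ whenever $U$ is the color of an arc of $L$
      whose meridian is sent to $u$ by $\rho$.
\end{itemize}
Then $F(L\cup L')=F(L)\,F_1(L')$. Here $F_1$ is the ordinary invariant of $\cC_1$,
and each component of $L'$ is given the color of any one of its arcs.
\end{lemma}

\begin{proof}
Choose a diagram in which both strands point upward at each crossing. We have
$c_{U,V}=(\iota_u\otimes\id)\,c_{V,U}^{-1}$. So each crossing at which $L'$ passes
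under $L$ can be replaced by the opposite crossing together with a coupon
$\iota_u^{\pm1}$ on $L'$. Now $L'$ lies above $L$, and by naturality the coupons
slide along $L'$. The coupons on one component compose to $\iota_v$, where $v$ is
the $\rho$-holonomy of that component. This is the identity. Finally, $L'$ can be
moved away from $L$, and this changes no color since $L'$ is neutral.
\end{proof}

\paragraph{\scshape A criterion for semisimplicity}
For $\pi=1$ the next lemma is due to Etingof and Penneys~\cite{EP}. We include
the short argument.

\begin{lemma}\label{l:ss}
Let $\cC$ be a ribbon $\pi$-category with $\End(\one)=\CC$, with
finite-dimensional morphism spaces, and without nonzero negligible morphisms.
Suppose that each $\cC_\alpha$ contains an object of nonzero dimension, and that
$\dim\End(V^{\otimes n})$ grows at most exponentially for each neutral $V$. Then
the completion of $\cC$ is semisimple.
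\end{lemma}

\begin{proof}
It suffices to show that nilpotent endomorphisms have trace zero. Indeed, the
radical of $\cC$ is then negligible, hence zero, and so the endomorphism algebra
of any finite direct sum of objects is semisimple.

Let $f\in\End(V)$ be nilpotent with $\tr f\ne0$. After tensoring with the identity
of an object of nonzero dimension and inverse degree, we may assume that $V$ is
neutral. Let $k\geq1$ be maximal such that $\tr(f^kh)\neq0$ for some $h$ commuting
with $f$, and put $y=f^kh$. For each permutation $\sigma\in S_n$ choose a braid
$B_\sigma\in\End(V^{\otimes n})$ inducing it. Consider
$\tr(B_{\sigma'}^{-1}B_\sigma\,y^{\otimes n})$. If $\sigma=\sigma'$, it equals
$(\tr y)^n\neq0$. Otherwise some component of the closed braid carries $j\geq2$
coupons $y$. Slide them together and cut the component open there. The trace
becomes $\tr(y^jh')$, where $h'$ commutes with $f$ by naturality. It vanishes
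because $k$ is maximal. Thus $\dim\End(V^{\otimes n})\geq n!$ for all $n$, a
contradiction.
\end{proof}

\section{The torus algebras}\label{sec:torus}

In Sections~\ref{sec:torus}--\ref{sec:aspherical}, $\tau$ is a simple HQFT with
target $K(\pi,1)$. Here we attach a commutative algebra to each element of $\pi$
and prove that it is semisimple. Its idempotents will serve as colors for links.

\paragraph{\scshape Reduction on a circle}
For $\alpha\in\pi$, fix a bundle over $S^1$ together with a point of its total
space at which the holonomy is $\alpha$. For a manifold $S$, let $\alpha\times S$
denote $S^1\times S$ with the pulled back bundle. Then
$S\mapsto\tau(\alpha\times S)$ is a $2$-dimensional TQFT. So
\[
 A_\alpha=\tau(\alpha\times S^1)
\]
is a commutative Frobenius algebra, with unit $1=\tau(\alpha\times D^2)$. Its
counit $\varepsilon$ satisfies $\varepsilon(1)=1$ by~\eqref{e:S1S2}.

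Given a copy of $\alpha\times D^2$ inside a $\pi$-manifold and $a\in A_\alpha$, we
\textit{insert} $a$ by removing the interior of this solid torus and plugging $a$
into the new boundary. Inserting $1$ changes nothing. Inserting $a$ and $b$ over
two disjoint subdiscs of $D^2$ is the same as inserting $ab$ over $D^2$.

\begin{lemma}\label{l:growth}
Let $R$ be a $\pi$-surface whose bundle is trivialized over the boundary. Let
$\Sigma_n$ be a closed $\pi$-surface obtained from a sphere with the trivial
bundle by removing discs and gluing in $n$ copies of $R$. Then
$\dim\tau(\Sigma_n)$ grows at most exponentially in $n$.
\end{lemma}

\begin{proof}
Enclose the holes belonging to each copy of $R$ in a disc. The product of $S^1$
with such a disc, with $R$ glued in, defines an element $h\in A_1$, which is the
same for all copies. By~\eqref{e:dim}, $\dim\tau(\Sigma_n)=\varepsilon(h^n)$.
\end{proof}

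\begin{prop}\label{p:torus}
The algebra $A_\alpha$ is semisimple for every $\alpha\in\pi$.
\end{prop}

\begin{proof}
Otherwise there is a nonzero $a\in A_\alpha$ with $a^2=0$. The Frobenius form is
nondegenerate, so after multiplying $a$ by a suitable element we may assume that
$\varepsilon(a)\neq0$.

Let $R$ be the torus $\alpha\times S^1$ with a disc removed, chosen away from an
annulus $\alpha\times I$. Trivialize the bundle over $\partial R$. Let $R_n$ be a
disc with the trivial bundle in which $n$ holes have been filled with copies of
$R$. Put $W=R_n\times[0,1]$ and $\Sigma_n=\partial W$. The $\pi$-manifold $W$ is a
boundary connected sum of the $n$ solid tori $\alpha\times I\times[0,1]$ and of
$n$ solid tori with the trivial bundle. Let $v\in\tau(\Sigma_n)$ be the vector of
$W$ with $a$ inserted along the core of each of the first $n$ solid tori. Let
$v'\in\tau(\Sigma_n)^*$ be the vector of $-W$, without insertions.

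For $\sigma\in S_n$, choose an automorphism $h_\sigma$ of the $\pi$-surface $R_n$
that fixes the boundary and maps the $i$th copy of $R$ identically onto the
$\sigma(i)$th copy. A braid of the holes provides one. Let $h_\sigma$ act on the
top face of $W$, and extend it by the identity to $\Sigma_n$. We compute
$\langle v',h_{\sigma'}^{-1}h_\sigma v\rangle$.

If $\sigma=\sigma'$, this is the invariant of the double of $W$ with the
insertions. The double is the connected sum of $n$ copies of $\alpha\times S^2$,
each with $a$ inserted, and $n$ copies of $S^1\times S^2$. By~\eqref{e:sum}
and~\eqref{e:S1S2}, the value is $\eta^{1-2n}\varepsilon(a)^n\neq0$.

If $\sigma\neq\sigma'$, then $h_{\sigma'}^{-1}h_\sigma$ maps some $i$th copy of $R$
identically onto the $j$th, with $j\neq i$. The $i$th solid torus of $W$, the
$j$th of $-W$, and the $j$th of $W$ are then stacked end to end. Their union
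contains a copy of $\alpha\times D^2$ with two parallel insertions of $a$. Since
$a^2=0$, the value is zero.

So the $n!$ vectors $h_\sigma v$ are linearly independent. This contradicts
Lemma~\ref{l:growth}, applied to $R\sqcup-R$.
\end{proof}

\paragraph{\scshape Labels}
Let $\{e_x\}_{x\in\Lambda_\alpha}$ be the primitive idempotents of $A_\alpha$. The
set $\Lambda_\alpha$ is finite and nonempty, and its elements are called
\textit{labels of degree $\alpha$.} We have $\varepsilon(e_x)\neq0$. Choose $s_x$
with $s_x^2=\varepsilon(e_x)$, and put $b_x=e_x/s_x$. Then
\begin{equation}\label{e:unit}
 \sum_{x\in\Lambda_\alpha}s_xb_x=1,\qquad\sum_{x\in\Lambda_\alpha}s_x^2=1.
\end{equation}
Let $S$ be a $2$-dimensional cobordism each of whose components has an incoming
circle. Then
\begin{equation}\label{e:Euler}
 \tau(\alpha\times S)(b_x\otimes\dots\otimes b_x)
 =s_x^{\chi(S)}\,b_x\otimes\dots\otimes b_x,
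\end{equation}
as one checks for the product, the coproduct, and the counit.

\section{The tangle category of an HQFT}\label{sec:tangles}

We use $\tau$ to evaluate colored links. Dividing Turaev's category of tangles by
the relations that this evaluation satisfies, we obtain a semisimple ribbon
$\pi$-category $\cT$.

\paragraph{\scshape Colored tangles}
Let $\Lambda=\coprod_\alpha\Lambda_\alpha$. The group $\pi$ acts freely on
$\pi\times\Lambda$ by left multiplication. For $x\in\Lambda_\alpha$, give
$(\beta,x)$ the degree $\beta\alpha\beta^{-1}$. We consider framed oriented
tangles in $\mathbb R^2\times[0,1]$ with a $\pi$-bundle on the complement,
trivialized at a base point in front of the tangle. We color them by the
$\pi$-set $\pi\times\Lambda$ as in~\cite[\S3]{Tur}.

Equivalently, each component carries a label $x\in\Lambda_\alpha$ and a section of
the bundle over its longitude, along which the meridian has holonomy $\alpha$. The
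color of an arc is $(\beta,x)$, where $\beta$ compares this section with the
trivialization at the base point. The section identifies the boundary of a tube
around the component with $\alpha\times S^1$ or $\alpha\times[0,1]$. In
particular, closed components have trivial longitudinal holonomy.

Linear combinations of isotopy classes of colored tangles are the morphisms of a
ribbon $\pi$-category $\cT^0$, see~\cite[\S3]{Tur}. Its objects are
\textit{words} in the letters $(\beta,x,\pm)$. We write $P_x$ for the one-letter
word $(1,x,+)$.

\paragraph{\scshape Evaluation}
For a colored link $L\subset S^3$, plug $b_x$ into each boundary torus of the
exterior, where $x$ is the label of the corresponding component. Let
$\langle L\rangle$ be the resulting value of $\tau$, divided by $\eta$. This number
does not depend on the trivialization at the base point. By~\eqref{e:sum}, it is
multiplicative under split union. The left and right closures of a tangle are
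isotopic in $S^3$, so they have the same value. Consequently, the morphisms $f$
such that $\langle\tr(gf)\rangle=0$ for all $g$ form a $\varphi$-stable tensor
ideal. We let $\cT$ be the completion of the quotient of $\cT^0$ by this ideal.

In $\cT$ we have $\End(\one)=\CC$. The exterior of an unknot is $\alpha\times D^2$,
so
\[
 d_x:=\dim P_x=\varepsilon(b_x)/\eta=s_x/\eta\neq0.
\]
By~\eqref{e:unit}, \textit{summing over the label $x$ of a closed component with
weights $s_x$ amounts to surgery on that component.} Hence two tangles with such
surgery components define the same morphism of $\cT$ if, after surgery, they become
isomorphic relative to the boundary, together with their bundles and colors.

\begin{lemma}\label{l:finite}
The morphism spaces of $\cT$ are finite-dimensional. If $V$ is a neutral word,
then $\dim\End(V^{\otimes n})$ grows at most exponentially.
\end{lemma}

\begin{proof}
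By duality it is enough to consider $\Hom(\one,w)$ for a word $w$. If this space
is nonzero, the letters of $w$ can be matched in pairs with equal labels and
opposite signs. Fix one such matching, and let $k_x$ be the number of pairs with
label $x$.

Regard the tangles $t\colon\emptyset\to w$ as lying in a ball, and the tangles
$t'\colon w\to\emptyset$ as lying in the complementary ball. Remove discs around
the endpoints from the common boundary sphere. This leaves a $\pi$-surface that
depends only on $w$, with each boundary circle identified with some
$\alpha\times\mathrm{pt}$. Joining matched circles by tubes $\alpha\times[0,1]$
gives a closed $\pi$-surface $\Sigma_w$.

The boundary of the exterior of $t$ consists of the punctured sphere, an annulus
$\alpha\times[0,1]$ for each arc, and a torus for each closed component. For each
matched pair, attach $\alpha\times(\text{square})$ along two opposite sides of the
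square to the ends of the annuli adjacent to the two matched circles. The boundary
of the resulting manifold consists of $\Sigma_w$ and of tori $\alpha\times S^1$,
each with a well-defined label $x$. Plugging $b_x$ into these tori gives a vector
$v_t\in\tau(\Sigma_w)$. In the same way, $t'$ gives $v_{t'}\in\tau(\Sigma_w)^*$.

Glue the two manifolds along $\Sigma_w$. The squares join in pairs to form bands.
We obtain the exterior of the link $t't$ with manifolds $\alpha\times S_x$
attached, where $S_x$ consists of annuli and $k_x$ bands. Thus $\chi(S_x)=-k_x$,
and $b_x$ is plugged into at least one boundary circle of every component of
$S_x$. By~\eqref{e:Euler},
\[
 \langle v_{t'},v_t\rangle=\eta\prod_xs_x^{-k_x}\cdot\langle t't\rangle .
\]
The dimension of $\Hom(\one,w)$ is the rank of the pairing $\langle t't\rangle$.
Hence it is at most $\dim\tau(\Sigma_w)$.

For $w=V^{\otimes n}\otimes(V^*)^{\otimes n}$ with $V$ neutral, match the $i$th copy
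of $V$ letter by letter with the $i$th copy of $V^*$. The circle around each copy
has trivial holonomy, so Lemma~\ref{l:growth} applies to $\Sigma_w$.
\end{proof}

Applying Lemma~\ref{l:ss} to the category of words, we obtain the following.

\begin{prop}
The ribbon $\pi$-category $\cT$ is semisimple.\qed
\end{prop}

\section{The surgery formula}\label{sec:surgery}

Let a closed connected $\pi$-manifold $(M,g)$ be obtained by surgery on a framed
link $L\subset S^3$. Then $g$ induces a homomorphism
$\pi_1(S^3\setminus L)\to\pi$ that kills the longitudes.

\begin{thm}\label{thm:surgery}
Let $\tau$ be a simple HQFT with target $K(\pi,1)$, and let $\eta=\tau(S^3)$. There
are a semisimple ribbon $\pi$-category $\cC$ and a number $z\in\{1,2\}$ with the
following properties.
\begin{itemize}
\item Every $\Irr\cC_\alpha$ is finite and nonempty.
\item The category $\cC_1$ has exactly $z$ transparent simple objects. If $z=2$,
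      the nontrivial one is invertible, of twist $1$ and dimension $-1$.
\item If $(M,g)$ is obtained by surgery on a link $L$ with $n$ components, then
\begin{equation}\label{e:surgery}
 \tau(M,g)=\eta^{n+1}z^{-n}F(L;\omega).
\end{equation}
\end{itemize}
If $z=1$, then $\cC$ is modular and~\eqref{e:surgery} is Turaev's invariant.
\end{thm}

The category $\cT$ may have infinitely many simple objects in each degree. We will
see that its transparent objects account for this, and we will obtain $\cC$ by
trivializing them.

\paragraph{\scshape Encircling operators}
For a neutral object $V$ of $\cT$ and $\gamma\in\pi$, define
\[
 \Pi_\gamma=\eta^2\sum_{x\in\Lambda_\gamma}d_x\,\ptr_{P_x}(m_{V,P_x})
 \colon V\to\varphi_\gamma(V).
\]
This morphism is natural in $V$. Note that $\eta^2d_x=\eta s_x$. So, if $V$ is a
word, $\Pi_\gamma$ is $\eta$ times the trivial tangle encircled by a $0$-framed
surgery circle with meridian $\gamma$.

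\begin{lemma}\label{l:Pi}
For $V\in\cT_1$ and $U\in\cT_\alpha$ we have
\begin{gather}
 m_{\varphi_\gamma(V),U}\,(\Pi_\gamma\otimes\id_U)=\Pi_{\alpha\gamma}\otimes\id_U,
 \label{e:slide}\\
 \theta_V\,\Pi_1=\Pi_1,\label{e:twist}\\
 \sum_{x\in\Lambda_\alpha}d_x\,\ptr_{P_x^*}\bigl(\Pi_1|_{U\otimes P_x^*}\bigr)=\id_U.
 \label{e:cancel}
\end{gather}
\end{lemma}

\begin{proof}
By naturality we may assume that $U$ and $V$ are words. If $V$ is empty, then
$\Pi_\gamma=1$ by~\eqref{e:unit}, and the first two relations are clear. So let $V$
be nonempty.

\step{Relation~\eqref{e:slide}}
On the left-hand side, the strands of $U$ run once around those of $V$, parallel
to the surgery circle. A handle slide, which is an isotopy in the surgered
manifold, makes them straight. Transport the bundle and the colors along this
isotopy. The result is $\Pi_{\gamma'}\otimes\id_U$ for some $\gamma'\in\pi$.
Comparing targets gives $\varphi_{\gamma'}(V)=\varphi_{\alpha\gamma}(V)$. Since $\pi$
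acts freely on letters, $\gamma'=\alpha\gamma$.

\step{Relation~\eqref{e:twist}}
After surgery, the disc spanning the circle closes up to a sphere, which each
strand of $V$ crosses once. The twist along this sphere is a diffeomorphism,
supported in a collar of the sphere, that adds a full twist to the strands. Hence
$\theta_V\Pi_1=\Pi_{\gamma'}$ for some $\gamma'$, and $\gamma'=1$ as before.

\step{Relation~\eqref{e:cancel}}
It suffices to show that both sides have the same trace against any tangle
$f\colon U\to U$. On the left we get the closure of $f$ together with two
$0$-framed circles: a circle $K$ closing up $P_x^*$, and the circle $K'$ of
$\Pi_1$. Their labels $x,x'$ are summed with weights
$d_x\cdot\eta s_{x'}=s_xs_{x'}$, so both are surgery components. The circle $K$
bounds a disc that meets $K'$ once and misses the closure of $f$. We may therefore
take $K$ to be a meridian of $K'$ inside a tubular neighborhood $N$ of $K'$.
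Surgery on $K\cup K'$ gives back $N$, relative to its boundary. The meridian of
$K'$ has trivial holonomy, so outside $N$ the bundle is that of the closure of $f$.
Its extension over the solid torus $N$ is unique. The value is thus $\tr f$.
\end{proof}

\paragraph{\scshape Transparent objects}
Let $\cE\subset\cT_1$ be the full subcategory of transparent objects. It is a
$\varphi$-stable semisimple symmetric tensor category. Put $U=P_x$
in~\eqref{e:slide}, take the partial trace, and use $\eta^2\sum_xd_x^2=1$. This
gives
\begin{equation}\label{e:cocycle}
 \Pi_\alpha\Pi_\gamma=\Pi_{\alpha\gamma}.
\end{equation}
In particular $\Pi_1$ is idempotent. Its image is transparent by~\eqref{e:slide},
and by definition it is the identity on transparent objects. So $\Pi_1$ is the
projection of $V$ onto its largest transparent summand $V_\cE$.

For $J\in\cE$, write $\iota_\alpha\colon J\to\varphi_\alpha(J)$ for $\Pi_\alpha$.
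By~\eqref{e:slide}, \eqref{e:twist}, and~\eqref{e:cocycle}, these are natural
isomorphisms satisfying
\begin{equation}\label{e:iota}
 \iota_{\alpha\gamma}=\iota_\alpha\iota_\gamma,\qquad
 m_{J,U}=\iota_\alpha\otimes\id_U\quad(U\in\cT_\alpha),\qquad\theta_J=\id .
\end{equation}
The second relation and the hexagon axioms show that $\iota_\alpha$ is monoidal.

A simple object $J$ of $\cE$ is a summand of a neutral word. By
Lemma~\ref{l:finite}, the map $\CC[S_n]\to\End(J^{\otimes n})$ is not injective for
large $n$. So $J$ is annihilated by a Schur functor, and the same follows for
finite direct sums of simple objects. By Deligne's theorem~\cite{Del}, a symmetric
tensor category over $\CC$ with this property has a symmetric tensor functor to
super vector spaces. (No finite generation is needed,
see~\cite[Theorem~6.4.1]{Cou}.) Fix such a functor $\Phi\colon\cE\to\sVec$. Since
the twist of $\cE$ is trivial, $\Phi$ takes dimensions to superdimensions.

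Let $\cO$ be the ind-object of $\cE$ defined by
\[
 \Hom(J,\cO)=\Hom_{\sVec}(\Phi J,\CC).
\]
It is the image of the unit under the right adjoint of $\Phi$, and so it is a
commutative algebra. The bijections
$\Hom(J,\cO\otimes J')=\Hom_{\sVec}(\Phi J,\Phi J')$ respect composition and tensor
product, when these are formed on the left with the multiplication of $\cO$.

\paragraph{\scshape Construction of $\cC$}
We modularize $\cT$ by means of $\cO$. Define a category $\cC^0$ as follows.
\begin{itemize}
\item It has the objects of $\cT$, and
      $\Hom_{\cC^0}(U,V)=\Hom(U,\cO\otimes V)$. Composition uses the
      multiplication of $\cO$.
\item To tensor two morphisms, move the second factor $\cO$ to the left with
      $c_{\cO,-}^{-1}$, and multiply. This is the usual monoidal structure on free
      modules over a commutative algebra in the Drinfeld center.
\item The element $\alpha\in\pi$ sends $f\colon U\to\cO\otimes V$ to
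      $(\iota_\alpha^{-1}\otimes\id)\,\varphi_\alpha(f)$. This is an action by
      monoidal automorphisms. Indeed, $\iota_\alpha$ is natural and monoidal, hence
      an algebra isomorphism on $\cO$, and
      $\varphi_\alpha(\iota_\gamma)\iota_\alpha=\iota_\alpha\iota_\gamma=\iota_{\alpha\gamma}$.
\item The duality, the braiding, and the twist are those of $\cT$.
\end{itemize}
We have to check that the braiding and the twist are natural with respect to the
new morphisms. For $U\in\cT_\alpha$, the axioms and~\eqref{e:iota} give
\begin{align*}
 c_{\cO\otimes U,V}&=(c_{\cO,\varphi_\alpha(V)}\otimes\id_U)(\id_\cO\otimes c_{U,V}),\\
 c_{U,\cO\otimes V}&=(\iota_\alpha\otimes c_{U,V})(c_{\cO,U}^{-1}\otimes\id_V),\\
 \theta_{\cO\otimes U}&=\iota_\alpha\otimes\theta_U .
\end{align*}
Combined with naturality in $\cT$, these three formulas give naturality in $\cC^0$
of $c$ in its first variable, of $c$ in its second variable, and of $\theta$.

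Thus $\cC^0$ is a ribbon $\pi$-category, and the functor $\cT\to\cC^0$ preserves the
whole structure. For $U,V$ of the same degree,
\[
 \Hom_{\cC^0}(U,V)=\Hom_{\sVec}\bigl(\Phi((U\otimes V^*)_\cE),\CC\bigr).
\]
So the morphism spaces are finite-dimensional and $\End(\one)=\CC$. We define $\cC$
as the completion of the quotient of $\cC^0$ by its negligible morphisms.

The operators $\Pi_\gamma$ are defined in $\cC$ by the same formula as before, and
they are natural there. Every object of $\cC$ is a summand of an object of $\cT$.
Hence Lemma~\ref{l:Pi} holds in $\cC$, and so does~\eqref{e:iota} for transparent
$J$.

\begin{proof}[Proof of Theorem~\ref{thm:surgery}]
The summands in $\cC$ of the objects of $\cE$ form a tensor subcategory. Through
$\Phi$, it is equivalent either to the category of vector spaces or to $\sVec$. Put
$z=1$ in the first case. In the second case put $z=2$, and let $\Psi$ be the odd
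line, so that $\Psi\otimes\Psi\cong\one$, $\theta_\Psi=1$, and $\dim\Psi=-1$. If
$z=1$, all terms containing $\Psi$ below are to be omitted.

\step{Semisimplicity}
Let $U\in\cT_\alpha$. By~\eqref{e:cancel}, the identity of $U$ factors through
$\bigoplus_{x}(U\otimes P_x^*)_\cE\otimes P_x$. Therefore every object of
$\cC_\alpha$ is a summand of a finite multiple of the single object
\[
 G_\alpha=\bigoplus_{x\in\Lambda_\alpha}\bigl(P_x\oplus(\Psi\otimes P_x)\bigr).
\]
For neutral $V$, choose $k$ such that $V$ and $V\otimes G_1$ are summands of
$G_1^{\oplus k}$. Then $V^{\otimes n}$ is a summand of $G_1^{\oplus k^n}$. By
Lemma~\ref{l:ss}, $\cC$ is semisimple. The simple objects of $\cC_\alpha$ are the
simple summands of $G_\alpha\neq0$, so $\Irr\cC_\alpha$ is finite and nonempty.

\step{Transparent objects}
In $\cC$, as in $\cT$, the operator $\Pi_1$ is the projection onto the largest
transparent summand. On an object $V$ coming from $\cT_1$ its image is $V_\cE$.
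Hence the transparent simple objects of $\cC_1$ are exactly $\one$ and $\Psi$.

\step{The formula}
Write $[W:V]$ for the multiplicity of a simple object $V$ in $W$. The trace of
$\Pi_1$ on a neutral object $W$ is $[W:\one]-[W:\Psi]$. Taking the trace
of~\eqref{e:cancel} for $U=V\in\Irr\cC_\alpha$, we get
\[
 \dim V=\sum_{x\in\Lambda_\alpha}d_x\bigl([P_x:V]-[P_x:\Psi\otimes V]\bigr).
\]
Simple objects have nonzero dimension, so $\Psi\otimes V\not\cong V$. Consider the
complexified Grothendieck group of $\cC_\alpha$ modulo the relations
$[\Psi\otimes V]=-[V]$. In this quotient, the last equality says that
\begin{equation}\label{e:omega}
 \sum_{x\in\Lambda_\alpha}d_x[P_x]=z^{-1}\sum_{V\in\Irr\cC_\alpha}\dim V\,[V].
\end{equation}
The invariant $F(L;V_1,\dots,V_n)$ respects these relations. Indeed, replacing
$V_i$ by $\Psi\otimes V_i$ adds a parallel component $L'$ colored by $\Psi$.
By~\eqref{e:iota}, Lemma~\ref{l:split} applies with $\Gamma=\pi$, and it shows that
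$F$ is multiplied by $F_1(L')=-1$.

The functor $\cT^0\to\cC$ preserves the ribbon structure. So
$F(L;P_{x_1},\dots,P_{x_n})$ is the evaluation $\langle L\rangle$ with labels
$x_1,\dots,x_n$. Summing with weights $s_{x_i}=\eta d_{x_i}$ performs the surgery,
and hence
\[
 \tau(M,g)=\eta^{n+1}\sum_{x_1,\dots,x_n}d_{x_1}\cdots d_{x_n}\,
 F(L;P_{x_1},\dots,P_{x_n}).
\]
Now~\eqref{e:surgery} follows from~\eqref{e:omega}.

\step{The case $z=1$}
Here $\cC_1$ has no nontrivial transparent simple object, so it is
modular~\cite{Bru}. Apply~\eqref{e:surgery} to the unknots with framings $0$ and
$\pm1$ and the trivial bundle. We find that $\eta^{-1}$ is a square root of the
global dimension of $\cC_1$ and that it equals both Gauss sums. With this choice
of square root, the formula of~\cite[\S7]{Tur} is~\eqref{e:surgery}.
\end{proof}

\section{Rigidity for aspherical targets}\label{sec:aspherical}

We now show that the invertible objects of $\cC$ govern the dependence of $\tau$ on
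the bundle, up to a finite ambiguity.

\begin{thm}\label{thm:aspherical}
Let $\tau$ be a simple HQFT with target $K(\pi,1)$. There are a homomorphism
$p\colon\Gamma\to\pi$, with finite abelian kernel and image of finite index, and a
class $\xi\in H^3(\Gamma;\CC^\times)$ such that
\[
 \tau(M,p\circ\rho)=\bigl\langle\xi,\rho_*[M]\bigr\rangle\,\tau(M)
\]
for every closed connected $3$-manifold $M$ and every
$\rho\colon\pi_1(M)\to\Gamma$.
\end{thm}

\begin{proof}
Let $\cC$ be as in Theorem~\ref{thm:surgery}. Let $\Gamma$ be the group of
isomorphism classes of invertible objects of $\cC$, and let $p$ be the degree. The
kernel of $p$ is the group of invertible objects of the braided fusion category
$\cC_1$. It is finite and abelian.

\step{Finite index}
Each $\cC_\alpha$ is an indecomposable finite semisimple left module category over
$\cC_1$. By Ocneanu rigidity, a fusion category over $\CC$ has only finitely many
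such module categories up to equivalence~\cite[\S9.1]{EGNO}. So it is enough to
show that $\cC_\alpha\simeq\cC_\beta$ implies $\alpha^{-1}\beta\in p(\Gamma)$.

Let such an equivalence send a simple object $V$ to $W$. It identifies the
internal endomorphism algebras $V\otimes V^*$ and $W\otimes W^*$; call this algebra
$B$. Put $U=V^*\otimes_BW$ and $U'=W^*\otimes_BV$. Then
$U\otimes U'\cong V^*\otimes_BV$. The evaluation $V^*\otimes_BV\to\one$ is an
isomorphism, because it becomes one after tensoring on the left with $V$. So $U$ is
invertible, and its degree is $\alpha^{-1}\beta$.

\step{A bordism invariant}
Let $\cG$ be the full subcategory of invertible objects of $\cC$, graded by
$\Gamma$. Let $v\in\Gamma$ act on it by $\varphi_{p(v)}$. The braiding shows that
this action sends the class $u$ to $vuv^{-1}$. So $\cG$ is a modular crossed
$\Gamma$-category with one simple object in each degree. By~\cite[\S7]{Tur}, it
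defines an invariant of closed connected $\Gamma$-manifolds,
\[
 \kappa(M,\rho)=\dim U_1\cdots\dim U_n\;F(L;U_1,\dots,U_n)\in\CC^\times.
\]
Here $L$ is a surgery link for $M$, and the class of $U_i$ is the image under $\rho$
of the $i$th meridian. Extend $\kappa$ multiplicatively to disconnected manifolds.

We claim that $\kappa$ is invariant under bordism over $K(\Gamma,1)$. Decompose a
bordism into handles. We have $\kappa(S^3)=1$, and $\kappa$ is multiplicative under
connected sum. Its value on $S^1\times S^2$ is $(\dim U)^2=1$, whatever the
holonomy. This deals with the handles of index $0$, $1$, $3$, and $4$. A $2$-handle
is attached along a knot in $M$ with trivial holonomy. It adds to $L$ a component
whose meridian and longitude are both trivial. This component is colored by $\one$,
so $\kappa$ does not change.

The oriented bordism group $\Omega_3(K(\Gamma,1))$ is $H_3(\Gamma;\ZZ)$. Hence
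$\kappa(M,\rho)=\langle\xi,\rho_*[M]\rangle$ for some
$\xi\in\Hom(H_3(\Gamma;\ZZ),\CC^\times)=H^3(\Gamma;\CC^\times)$.

\step{Factorization}
Let $U$ be invertible of class $u$, and let $V$ be neutral. There is a unique
isomorphism $\iota_u\colon V\to\varphi_{p(u)}(V)$ with $m_{V,U}=\iota_u\otimes\id_U$.
By naturality of the braiding, it depends only on $u$. The hexagon axioms give
$\iota_{uv}=\iota_u\iota_v$.

The map $V\mapsto V\otimes U_i$ is a bijection from $\Irr\cC_1$ onto the set of
simple objects having the degree of $U_i$. Let $L'$ be a parallel copy of $L$. Its
components are longitudes of $L$, so $\rho$ kills them. By Lemma~\ref{l:split},
\[
 F(L;V_1\otimes U_1,\dots,V_n\otimes U_n)
 =F(L;U_1,\dots,U_n)\,F_1(L';V_1,\dots,V_n).
\]
Summing over the $V_i$ with the dimensions as weights, we get
$F(L;\omega)=\kappa(M,\rho)\,F_1(L;\omega)$. It remains to apply~\eqref{e:surgery} to
$p\circ\rho$ and to the trivial homomorphism.
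\end{proof}

\section{Rigidity for arbitrary targets}\label{sec:general}

\begin{thm}\label{thm:main}
Let $\tau$ be a simple HQFT with connected target $X$. There are a fibration
$r\colon X'\to X$ and a class $\xi\in H^3(X';\CC^\times)$ with the following
properties.
\begin{itemize}
\item The space $X'$ is connected, and the fiber of $r$ is homotopy equivalent to a
      finite disjoint union of copies of $K(A,1)$, for a finite abelian group $A$.
\item For every closed $3$-manifold $M$ and every map $g\colon M\to X'$,
\[
 \tau(M,r\circ g)=\bigl\langle\xi,g_*[M]\bigr\rangle\,\tau(M).
\]
\end{itemize}
\end{thm}

To deduce this from Theorem~\ref{thm:aspherical}, we approximate $X$ by an
aspherical space, and $M$ by aspherical manifolds.

\paragraph{\scshape Acyclic maps}
A map $q\colon Y\to X$ of connected spaces is \textit{acyclic} if it induces an
isomorphism in homology for every local coefficient system on $X$. Equivalently,
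its homotopy fiber has the homology of a point. We use the following facts.
\begin{itemize}
\item Acyclic maps are stable under homotopy pullback. A map from $Y$ factors up to
      homotopy through an acyclic map $q$ if and only if it kills the kernel of
      $\pi_1(q)$, see~\cite{HH}.
\item For every connected pointed space $X$ there are an aspherical space $TX$ and
      an acyclic map $TX\to X$, both natural in $X$, see~\cite{KT}.
\item Every group embeds in a group with the integral homology of a
      point~\cite{BDH}.
\end{itemize}

\begin{lemma}\label{l:KT}
For every connected space $X$ there are a group $\pi$ and an acyclic map
$q\colon K(\pi,1)\to X$ such that
\begin{enumerate}
\item every map from a closed connected aspherical $3$-manifold to $X$ lifts through
      $q$ up to homotopy, and
\item every homomorphism from $\pi$ to a finite group kills the kernel of
      $\pi_1(q)$.
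\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\colon Y\to X$ be a pointed map with $Y$ connected and aspherical. We give two
ways of factoring $f$ through another aspherical space. Both rely on the fact that
a graph of aspherical spaces with $\pi_1$-injective edge maps is aspherical.

\step{First construction}
Embed $\pi_1(TY)$ in an acyclic group $G$. This gives a $\pi_1$-injective map
$TY\to K(G,1)$. Let $Y^{a}$ be the double mapping cylinder of
\[
 Y\times K(G,1)\longleftarrow TY\longrightarrow TX\times K(G,1).
\]
Both maps are $\pi_1$-injective, so $Y^a$ is aspherical. Projecting to the first
factors gives a map $Y^a\to X$ that extends $f$. Consider homology with coefficients
pulled back from $X$. The left arrow induces an isomorphism, so by excision the
inclusion $TX\times K(G,1)\to Y^a$ does too. Hence $Y^a\to X$ is acyclic.

\step{Second construction}
Let $H$ be a group without nontrivial finite quotients, and let $h\in H$ have
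infinite order. Higman's group~\cite{Hig} is an example. Start from
$Y\times K(H,1)$. For every $y\in\ker\pi_1(f)$, take a new copy of $K(H,1)$, and
attach a cylinder joining the loop $(y,h)$ to the loop $h$ in this copy. The
resulting space $Y^{b}$ is aspherical. The map $f$ extends to $Y^b$: use the
projection to $Y$ on the product, the constant map on the new copies, and
null-homotopies on the cylinders. A homomorphism from $\pi_1(Y^b)$ to a finite group
kills all copies of $H$. So it kills $(1,h)$ and $(y,h)$, and therefore $y$.

\step{Iteration}
Let $Y_0\to X$ be a wedge of closed connected aspherical $3$-manifolds, with one
summand for each such manifold and each pointed homotopy class of maps from it to
$X$. Put $Y_{k+1}=(Y_k^a)^b$. The mapping telescope of
$Y_0\to Y_0^a\to Y_1\to Y_1^a\to\cdots$ is a space $K(\pi,1)$ with a map $q$ to $X$.
This map is acyclic, because the $Y_k^a$ are cofinal. Property~(1) holds by the
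choice of $Y_0$. Each element of $\ker\pi_1(q)$ comes from some $Y^a_k$, so~(2) holds
by the second construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q\colon K(\pi,1)\to X$ be as in Lemma~\ref{l:KT}. Composition with $q$ turns
$\tau$ into a simple HQFT with target $K(\pi,1)$. Theorem~\ref{thm:aspherical} gives
a homomorphism $p\colon\Gamma\to\pi$ and a class $\xi_\Gamma\in H^3(\Gamma;\CC^\times)$.

\step{The fibration}
Let $A=\ker p$ and $k=[\pi:p(\Gamma)]$. The homotopy fiber of
$K(\Gamma,1)\to K(\pi,1)$ is a disjoint union of $k$ copies of $K(A,1)$. Fibrations
with this fiber are classified by maps to the classifying space of its monoid of
self-equivalences~\cite{May}. The fundamental group of that space is the finite
group $\Aut(A)\wr S_k$. By property~(2), the classifying map factors through $q$. We
obtain a fibration $r\colon X'\to X$ with the same fiber, and a homotopy pullback
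square
\[
 \begin{array}{ccc}
  K(\Gamma,1)&\overset{q'}{\longrightarrow}&X'\\
  \big\downarrow&&\big\downarrow\rlap{$\scriptstyle r$}\\
  K(\pi,1)&\overset{q}{\longrightarrow}&X.
 \end{array}
\]
The map $q'$ has the same homotopy fiber as $q$. So $X'$ is connected and $q'$ is
acyclic. Hence $\xi_\Gamma=q'^*\xi$ for a unique $\xi\in H^3(X';\CC^\times)$.

\step{Aspherical manifolds}
Both sides of the formula to be proved are multiplicative under disjoint union, so
let $M$ be connected. If $M$ is aspherical, then $r\circ g$ lifts through $q$ by
property~(1). Hence $g$ lifts through $q'$, and the formula follows from
Theorem~\ref{thm:aspherical}.

\step{Arbitrary manifolds}
By a theorem of Myers~\cite{Mye}, every homotopy class of loops in $M$ contains a
knot with hyperbolic complement. Choose a null-homotopic one, and let $E$ be its
exterior. After a homotopy, $g$ is constant outside the interior of $E$. Let $D$ be
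the Dehn twist of $\partial E$ along a longitude. For $n\in\ZZ$, let $M_n$ be
obtained by regluing the solid torus by $D^n$. Let $g_n\colon M_n\to X'$ be equal to
$g$ on $E$ and constant on the solid torus. Then $(M_0,g_0)=(M,g)$. All the maps
$g_n$ factor through the same map $E/\partial E\to X'$, so $(g_n)_*[M_n]=g_*[M]$. Put
\[
 \delta_n=\tau(M_n,r\circ g_n)-\bigl\langle\xi,g_*[M]\bigr\rangle\,\tau(M_n).
\]
By Thurston's Dehn surgery theorem~\cite{Thu}, $M_n$ is hyperbolic, hence
aspherical, for all large $n$. So $\delta_n=0$ for large $n$.

On the other hand, the gluing axiom gives $\delta_n=\langle w,\tau(D)^nv\rangle$. Here
$v$ is the vector of the solid torus with the constant map, and $w$ is a linear form
independent of $n$. The operator $\tau(D)$ is invertible and acts on a
finite-dimensional space. So, for any $n_0$, the identity is a linear combination of
the powers $\tau(D)^n$ with $n\geq n_0$. It follows that $\delta_0=0$.
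\end{proof}

\paragraph{\scshape Consequences}
For many targets the fibration can be dispensed with.

\begin{cor}\label{cor:section}
Suppose that $\pi_1(X)$ has no proper subgroup of finite index, and that
$H^2(X;A)=0$ for every finite abelian group $A$. Then, for every simple HQFT $\tau$
with target $X$, there is a class $\xi\in H^3(X;\CC^\times)$ such that
$\tau(M,g)=\langle\xi,g_*[M]\rangle\,\tau(M)$ for all $(M,g)$.
\end{cor}

\begin{proof}
The group $\pi_1(X)$ acts trivially on every finite set. So the fiber of $r$ is a
single $K(A,1)$, and $\pi_1(X)$ acts trivially on $A$. The only obstruction to a
section of $r$ lies in $H^2(X;A)=0$. Pull $\xi$ back along a section.
\end{proof}

\begin{ex}\label{ex:SL}
The corollary applies to every $2$-connected space. It also applies to $K(\pi,1)$
for the discrete group $\pi=SL_n(\CC)$, with $n\geq2$. Indeed, this group is perfect
and generated by divisible subgroups, and $H_2(\pi;\ZZ)\cong K_2(\CC)$ is divisible
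(see~\cite{DS}). Thus a simple HQFT sees a flat $SL_n(\CC)$-bundle only through a
class in $H^3(\pi;\CC^\times)$, such as the Cheeger--Chern--Simons class. By contrast,
the theories built from unrestricted quantum groups in~\cite{CGHP} are not defined on
all cobordisms, so the corollary does not constrain them.
\end{ex}

Finally, simplicity can be weakened.

\begin{cor}\label{cor:ss}
Let $\tau$ be an HQFT with connected target $X$ such that the algebra $\tau(S^2)$ is
semisimple, of dimension $k\geq1$. Then there are a fibration $r\colon X'\to X$ as in
Theorem~\ref{thm:main}, classes $\xi_1,\dots,\xi_k\in H^3(X';\CC^\times)$, and ordinary
TQFTs $\tau_1,\dots,\tau_k$ such that
\[
 \tau(M,r\circ g)=\sum_{i=1}^k\bigl\langle\xi_i,g_*[M]\bigr\rangle\,\tau_i(M)
\]
for every closed connected $M$ and every $g\colon M\to X'$.
\end{cor}

\begin{proof}
The group $\pi_1(X)$ acts on $\tau(S^2)$ by algebra automorphisms. Replace $X$ by a
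connected finite cover on which this action fixes the primitive idempotents
$\epsilon_1,\dots,\epsilon_k$. We now use the standard decomposition of a
TQFT~\cite{Saw}. Given a connected cobordism, homotope its map to be constant on a
ball, remove the ball, and plug in $\epsilon_i$. Two ways of doing this differ by the
action of a loop in $X$, so the result is well defined. Doing it on every component
of a cylinder $\Sigma\times[0,1]$ gives an idempotent of $\tau(\Sigma)$; let
$\tau_i(\Sigma)$ be its image. Doing it on every component of an arbitrary cobordism
makes $\tau_i$ a simple HQFT. Since $\sum_i\epsilon_i=1$, we have $\tau=\sum_i\tau_i$ on
closed connected manifolds. Apply Theorem~\ref{thm:main} to each $\tau_i$, and take for
$X'$ a component of the fiber product of the resulting fibrations.
\end{proof}

\end{document}
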